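\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{etoolbox}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assume}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\AtEndEnvironment{rem}{\qed}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\aPI}{\alpha_{\mathrm{PI}}}
\newcommand{\vep}{\varepsilon}
\newcommand{\mub}{\overline{\mu}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}

\title{Effective dynamics for non-reversible stochastic differential equations: a proof without time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Legoll, Leli\`evre and Sharma have bounded the pathwise distance between one coordinate of a stationary non-reversible diffusion and its \emph{effective} dynamics. Their proof solves two auxiliary elliptic problems and combines a forward martingale with a martingale of the time-reversed diffusion. In this article we give a short proof which uses none of these constructions. We dominate the integrated error in the drift by a single forward martingale, obtained from an optimal stopping recursion, and we estimate this martingale by Pythagoras' theorem. We recover both of their main theorems, including the explicit constants. In addition, we show that a one-sided Lipschitz condition on the effective drift suffices for general diffusion matrices, a case which they left open.
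\end{abstract}

\section{Introduction}

In molecular dynamics, the quantities of interest often depend on a few coordinates of a high-dimensional diffusion. These coordinates do not satisfy a closed equation. In~\cite{LL10} the authors close it by averaging its coefficients against the conditional invariant measure, and they compare the time marginals of the resulting \emph{effective dynamics} with the exact ones. Estimates on trajectories were obtained for reversible systems in~\cite{LLO17,LZ19}, and for non-reversible systems by Legoll, Leli\`evre and Sharma in~\cite{LLS19}. Related results include the quantitative averaging principle of~\cite{Pep17} and the entropy and Wasserstein estimates of~\cite{HNS20}.

The sharp pathwise estimates in these works all rely on a forward-backward martingale decomposition. The aim of this article is to give a simpler proof of the results of~\cite{LLS19}, which does not need this decomposition.

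\subsection{Central question}

Consider the stochastic differential equation (SDE) on $\R^d$, $d\geq2$,
\begin{equation}\label{eq:SDE}
dX_t=F(X_t)\,dt+\sqrt2\,\Sigma(X_t)\,dW_t,
\end{equation}
where $F:\R^d\to\R^d$, $\Sigma:\R^d\to\R^{d\times d'}$ and $W$ is a $d'$-dimensional Brownian motion. The process starts from an invariant measure $\mu$ and need not be reversible. If $\Sigma^1$ denotes the first row of $\Sigma$, the first coordinate follows the \emph{projected dynamics}
\begin{equation}\label{eq:proj}
dX^1_t=F^1(X_t)\,dt+\sqrt2\,|\Sigma^1|(X_t)\,dB_t,\qquad dB_t:=\frac{\Sigma^1}{|\Sigma^1|}(X_t)\,dW_t,
\end{equation}
where $B$ is a scalar Brownian motion. Let $\mub_z$ be the law of $(x^2,\ldots,x^d)$ under $\mu$ given $x^1=z$. The effective dynamics is
\begin{equation}\label{eq:eff}
dZ_t=b(Z_t)\,dt+\sqrt2\,\sigma(Z_t)\,dB_t,\qquad Z_0=X^1_0,
\end{equation}
where $b$ and $\sigma\geq0$ are defined by
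\[
b(z):=\int F^1(z,\cdot)\,d\mub_z,\qquad \sigma^2(z):=\int|\Sigma^1|^2(z,\cdot)\,d\mub_z .
\]
The question is how far apart the paths of $X^1$ and $Z$ can move on a time interval $[0,T]$.

\subsection{Main results}

Let $\aPI$ be a Poincar\'e constant for the measures $\mub_z$, and let $\kappa$ and $\lambda$ measure the dependence of $F^1$ and $|\Sigma^1|$ on $(x^2,\ldots,x^d)$, as in Assumption~\ref{ass} below. When $b$ and $\sigma$ are Lipschitz with constants $L_b$ and $L_\sigma$, we prove in Theorem~\ref{thm:main} that
\[
\E\Big[\sup_{t\in[0,T]}|X^1_t-Z_t|^2\Big]\leq e^{CT}\Big(54\,T\frac{\kappa^2}{\aPI^2}+64\,T\frac{\lambda^2}{\aPI}\Big),\qquad C=\max\{4L_b,32L_\sigma^2\}.
\]
This is~\cite[Theorem 3.4]{LLS19}. In Theorem~\ref{thm:osl} we obtain a bound of the same form when $b$ is only one-sided Lipschitz. That result contains the other main theorem of that article,~\cite[Theorem 2.2]{LLS19}, which concerns $\Sigma=\Id_d$.

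\subsection{Central ingredients of the proof}\label{sec:ideas}

The difficulty is to control, uniformly in time, the integrated error in the drift
\begin{equation}\label{eq:fI}
I_t:=\int_0^tf(X_r)\,dr,\qquad f(x):=F^1(x)-b(x^1).
\end{equation}
Two applications of the Poincar\'e inequality give $|\int fv\,d\mu|\leq K\|\Sigma^T\nabla v\|_{L^2(\mu)}$ for test functions $v$, with $K=\kappa/\aPI$. The following formal computation explains how we exploit this bound.

Let $L$ be the generator of $X$, and let $u(t,x)$ be the value of the problem of stopping $I$ optimally between times $t$ and $T$. Then $u\geq0$, $u(T,\cdot)=0$, and $\partial_tu+Lu+f\leq0$ with equality wherever $u>0$. By It\^o's formula,
\[
I_t\leq I_t+u(t,X_t)\leq M_t:=u(0,X_0)+\sqrt2\int_0^t(\Sigma^T\nabla u)(r,X_r)\cdot dW_r .
\]
Since $u\,(\partial_tu+Lu+f)=0$ everywhere, the usual energy identity holds, and it reads
\[
\E[M_T^2]=2\int_0^T\!\!\int fu\,d\mu\,dr\leq K\sqrt{2T}\,\E[M_T^2]^{1/2}.
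\]
Thus $I$ lies below a martingale whose second moment is at most $2K^2T$, and the same holds for $-I$. The actual proof runs this argument on a time grid. There $u$ is replaced by an explicit recursion, and no question of existence or regularity arises for it.

\subsection{Comparison with other works and outline of the article}

The relation of this article to earlier work is as follows.
\begin{enumerate}[topsep=0pt,wide=0pt]
\item \emph{The existing proofs.} Following~\cite{LLO17}, the proof in~\cite{LLS19} solves a Poisson problem on each level set of $x^1$. It then solves a resolvent problem for the symmetric part of $L$, identifies the time-reversed diffusion by~\cite{HP86}, and applies the forward-backward method of~\cite{LZ88,LZ94}. The first step can be avoided by bounding the $H^{-1}$ norm of $f$ by duality, a standard device for particle systems (see e.g.~\cite[Section 3]{HJV15}) which we also use. One is then left with the maximal inequality of Kipnis--Varadhan type~\cite{KV86}, in the non-reversible form of~\cite{Wu99} and~\cite[Lemma 2.4]{KLO12}. The proofs of this inequality known to us, including that of~\cite[Corollary 3.5]{GP18}, again rest on an equation for the symmetrised generator and on time reversal.

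\item \emph{What is removed.} We prove the required inequality directly. We use no Poisson or resolvent problem, no adjoint or symmetrised generator and no backward martingale, and we never differentiate the density of $\mu$. Apart from basic stochastic calculus, the only input is the classical solvability of the Kolmogorov equation.

\item \emph{What is borrowed.} The two $L^2$ bounds in Lemma~\ref{lem:coeff} come from~\cite{LLO17,LLS19} and are reproved here. The recursion is Snell's~\cite{Sne52}. Dominating a reward pathwise by the martingale part of its Snell envelope is the dual approach to optimal stopping~\cite{DK94,Rog02}, and the energy estimate is modelled on the a priori estimates for reflected backward SDEs~\cite{EKPPQ97}. We have not found these tools used to prove the $H^{-1}$ maximal inequality. The exponential weight in Lemma~\ref{lem:gron} goes back to~\cite{Bie56}, and the last-zero argument in Section~\ref{sec:osl} is classical for scalar equations.
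\end{enumerate}

Section~\ref{sec:gen} contains the setup and the proof for Lipschitz effective coefficients. Section~\ref{sec:osl} treats one-sided Lipschitz effective drifts.

\section{Non-conservative drift and Lipschitz effective coefficients}\label{sec:gen}

We list the assumptions in Section~\ref{sec:setup}, state the main result in Section~\ref{sec:res} and prove it in Section~\ref{sec:proof}.

\subsection{Setup of the system}\label{sec:setup}

Set $A:=\Sigma\Sigma^T$ and $\widehat\nabla:=(\partial_2,\ldots,\partial_d)^T$. Let $S$ be the Schur complement of $A^{11}$ in $A$, that is $S^{ij}:=A^{ij}-A^{i1}A^{1j}/A^{11}$ for $2\leq i,j\leq d$, and write $|w|_S^2:=w^TSw$. (This matrix is called $B$ in~\cite{LLS19}.) Completing the square gives, for any differentiable $v$,
\begin{equation}\label{eq:schur}
|\Sigma^T\nabla v|^2=|\widehat\nabla v|_S^2+\frac{\big((A\nabla v)^1\big)^2}{A^{11}}\geq|\widehat\nabla v|_S^2 .
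\end{equation}

\begin{assume}\label{ass}
The following conditions are in force in the rest of the article.
\begin{enumerate}[topsep=0pt,label=(A\arabic*)]
\item\label{A1} (Regularity). The coefficients $F$ and $\Sigma$ are smooth, $A(x)$ is positive definite for every $x$, and~\eqref{eq:SDE} has a unique global strong solution.
\item\label{A2} (Equilibrium). The SDE~\eqref{eq:SDE} has an invariant probability measure $\mu$ with a positive density, and $X_0\sim\mu$.
\item\label{A3} (Poincar\'e inequality). There is $\aPI>0$ such that, for every $z\in\R$ and every $\psi\in C^1(\R^{d-1})$ for which the right hand side below is finite, we have $\psi\in L^2(\mub_z)$ and
\[
\Var_{\mub_z}(\psi)\leq\frac1{\aPI}\int|\widehat\nabla\psi|_{S(z,\cdot)}^2\,d\mub_z .
\]
\item\label{A4} (Coupling). The constants $\kappa,\lambda\geq0$ defined by $\kappa^2:=\int|\widehat\nabla F^1|_S^2\,d\mu$ and $\lambda^2:=\int\big|\widehat\nabla|\Sigma^1|\big|_S^2\,d\mu$ are finite.
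\end{enumerate}
\end{assume}

We write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$ and $\|Y\|:=\E[Y^2]^{1/2}$ for a random variable $Y$. Martingales refer to the usual augmented filtration $(\mathcal F_t)$ of $(X_0,W)$ and are taken right-continuous, and $\E_t:=\E[\,\cdot\,|\,\mathcal F_t]$.

The generator of $X$ is $L=F\cdot\nabla+A:\nabla^2$. We use the following textbook fact about operators with smooth, possibly unbounded coefficients and with $A(x)>0$ for all $x$ (see~\cite[Section 2.2]{LB07} or~\cite{MPW02}). For every $\phi\in C_c^\infty(\R^d)$ there is a bounded continuous function $w$ on $[0,\infty)\times\R^d$, of class $C^{1,2}$ on $(0,\infty)\times\R^d$, which solves the Kolmogorov equation
\begin{equation}\label{eq:kolm}
\partial_tw=Lw,\qquad w(0,\cdot)=\phi .
\end{equation}

\subsection{Main result}\label{sec:res}

\begin{thm}\label{thm:main}
Assume~\ref{A1}--\ref{A4}, and let $b$ and $\sigma$ be Lipschitz with constants $L_b$ and $L_\sigma$. Then, for every $T>0$ and with $C=\max\{4L_b,32L_\sigma^2\}$,
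\begin{equation}\label{eq:main}
\E\Big[\sup_{t\in[0,T]}|X^1_t-Z_t|^2\Big]
\leq\frac{256}{9}\,Te^{CT}\Big(\frac\kappa{\aPI}+\frac\lambda{\sqrt{\aPI}}\Big)^2
\leq e^{CT}\Big(54\,T\frac{\kappa^2}{\aPI^2}+64\,T\frac{\lambda^2}{\aPI}\Big).
\end{equation}
\end{thm}

\begin{rem}
The hypotheses (C1)--(C2) and (D1)--(D4) of~\cite[Theorem 3.4]{LLS19} imply those of Theorem~\ref{thm:main}, and the last member of~\eqref{eq:main} is exactly the bound stated there. The Lipschitz continuity of $F$ and $\Sigma$ is needed here only to guarantee the global solution in~\ref{A1}.
\end{rem}

The proof uses~\ref{A3} and~\ref{A4} only through the next lemma. Recall $f$ from~\eqref{eq:fI}, and set $g(x):=|\Sigma^1|(x)-\sigma(x^1)$.

\begin{lem}\label{lem:coeff}
We have $\|f\|_\mu^2\leq\kappa^2/\aPI$ and $\|g\|_\mu^2\leq2\lambda^2/\aPI$. Moreover, with $K:=\kappa/\aPI$,
\begin{equation}\label{eq:dual}
\Big|\int fv\,d\mu\Big|\leq K\,\|\Sigma^T\nabla v\|_\mu\qquad\text{for all bounded $v\in C^1(\R^d)$ with $\|\Sigma^T\nabla v\|_\mu<\infty$.}
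\end{equation}
\end{lem}

\begin{proof}
Let $m(z):=\int|\Sigma^1|\,d\mub_z$, so that $0\leq m\leq\sigma$. Then
\[
\int f^2\,d\mub_z=\Var_{\mub_z}(F^1),\qquad \int g^2\,d\mub_z=2\sigma(\sigma-m)\leq2(\sigma^2-m^2)=2\Var_{\mub_z}(|\Sigma^1|).
\]
Applying~\ref{A3} and integrating in $z$ gives the first two bounds. Next, let $\overline v(x):=\int v(x^1,\cdot)\,d\mub_{x^1}$. Since $f$ has mean zero under $\mub_z$, we have $\int fv\,d\mu=\int f\,(v-\overline v)\,d\mu$. By~\ref{A3} and~\eqref{eq:schur}, $\|v-\overline v\|_\mu\leq\aPI^{-1/2}\|\Sigma^T\nabla v\|_\mu$, and~\eqref{eq:dual} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first dominate $|I_t|$ by a martingale, and then conclude with a Gronwall inequality.

\begin{prop}[Martingale majorant]\label{prop:maj}
Let $f\in L^2(\mu)$ be any function satisfying~\eqref{eq:dual} for some $K\geq0$, and let $I_t=\int_0^tf(X_r)\,dr$. For all $T,\vep>0$ there is a martingale $(Y_t)_{t\in[0,T]}$ such that, almost surely, $|I_t|\leq Y_t$ for all $t\in[0,T]$, and
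\[
\|Y_T\|\leq2K\sqrt T+\vep .
\]
\end{prop}

\begin{proof}
The proof has three steps. By stationarity, $\big\|\int_s^t|f(X_r)|\,dr\big\|\leq(t-s)\|f\|_\mu$ for $s<t$.

\emph{Step 1: a covariance bound.} We claim that, for $s<t$ and $U=\phi(X_t)$ with $\phi\in L^2(\mu)$,
\begin{equation}\label{eq:cov}
2\,\E\big[(I_t-I_s)\,U\big]\leq K\sqrt{2(t-s)}\;\|U-\E_sU\| .
\end{equation}
Both sides are continuous in $\phi\in L^2(\mu)$, so we may take $\phi\in C_c^\infty$. Let $v_r:=w(t-r,\cdot)$, where $w$ is the solution in~\eqref{eq:kolm}. It\^o's formula gives $d\,[v_r(X_r)]=\sqrt2\,(\Sigma^T\nabla v_r)(X_r)\cdot dW_r$ on $[s,t)$. The process $v_r(X_r)$ is bounded and tends to $U$ as $r\to t$, so it is the martingale $\E_rU$. Since $X_r\sim\mu$, It\^o's isometry reads
\[
\|U-\E_sU\|^2=2\int_s^t\|\Sigma^T\nabla v_r\|_\mu^2\,dr .
\]
On the other hand, conditioning on $\mathcal F_r$ and using~\eqref{eq:dual},
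\[
\E\big[(I_t-I_s)\,U\big]=\int_s^t\!\!\int fv_r\,d\mu\,dr\leq K\int_s^t\|\Sigma^T\nabla v_r\|_\mu\,dr .
\]
The Cauchy--Schwarz inequality in $r$ now gives~\eqref{eq:cov}.

\emph{Step 2: the recursion.} Fix $n\geq1$ and set $h:=T/n$, $t_k:=kh$ and $J_k:=I_{t_k}-I_{t_{k-1}}$. Define, for $k=n,\ldots,1$,
\[
U_n:=0,\qquad U_{k-1}:=\big(\E_{t_{k-1}}[J_k+U_k]\big)^+,\qquad \Delta_k:=J_k+U_k-\E_{t_{k-1}}[J_k+U_k].
\]
By induction and the Markov property, $U_k$ is a nonnegative square-integrable function of $X_{t_k}$. The sequence $M_k:=U_0+\Delta_1+\dots+\Delta_k$ is a martingale for $(\mathcal F_{t_k})$. Summing the inequalities $\Delta_k\geq J_k+U_k-U_{k-1}$ gives
\begin{equation}\label{eq:dom}
M_k\geq I_{t_k}+U_k\geq I_{t_k}.
\end{equation}
To estimate $M_n$, we use $(x^+)^2\leq x^2$ and Pythagoras' theorem:
\[
\|U_{k-1}\|^2+\|\Delta_k\|^2\leq\|J_k+U_k\|^2=\|U_k\|^2+2\,\E[J_kU_k]+\|J_k\|^2 .
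\]
Since $U_k-\E_{t_{k-1}}U_k=\Delta_k-(J_k-\E_{t_{k-1}}J_k)$, the bound~\eqref{eq:cov} and Young's inequality give
\[
2\,\E[J_kU_k]\leq K\sqrt{2h}\,\big(\|\Delta_k\|+\|J_k\|\big)\leq K^2h+\tfrac12\|\Delta_k\|^2+K\sqrt{2h}\,\|J_k\| .
\]
As $\|J_k\|\leq h\|f\|_\mu$, we obtain
\[
\|U_{k-1}\|^2-\|U_k\|^2+\tfrac12\|\Delta_k\|^2\leq K^2h+O(h^{3/2}),
\]
where the implied constant depends only on $K$, $T$ and $\|f\|_\mu$. Summing over $k$ yields
\begin{equation}\label{eq:energy}
\|M_n\|^2=\|U_0\|^2+\sum_{k=1}^n\|\Delta_k\|^2\leq2K^2T+O(h^{1/2}).
\end{equation}

\emph{Step 3: both signs and all times.} Let $M'$ be the martingale given by Step 2 for $-f$, and set
\[
\eta:=\max_{1\leq k\leq n}\int_{t_{k-1}}^{t_k}|f(X_r)|\,dr,\qquad Y_t:=\E_t\big[\max\{M_n,M_n'\}+\eta\big].
\]
For $t\in[t_{k-1},t_k]$, the bound~\eqref{eq:dom} gives $|I_t|\leq|I_{t_k}|+\eta\leq\E_{t_k}[\max\{M_n,M'_n\}]+\eta$. Conditioning on $\mathcal F_t$ gives $|I_t|\leq Y_t$, and by right-continuity this holds for all $t$ simultaneously. Finally, bounding maxima of squares by sums, we have $\|\eta\|^2\leq nh^2\|f\|_\mu^2=O(h)$ and, by~\eqref{eq:energy}, $\|\max\{M_n,M_n'\}\|^2\leq4K^2T+O(h^{1/2})$. It remains to take $n$ large.
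\end{proof}

\begin{lem}[Gronwall inequality]\label{lem:gron}
Let $a,p,q\geq0$, and let $y:[0,T]\to[0,\infty)$ be bounded and measurable, with
\[
y(t)\leq a+p\int_0^ty(s)\,ds+q\Big(\int_0^ty(s)^2\,ds\Big)^{1/2}\qquad\text{for all }t\in[0,T].
\]
Then $y(t)\leq\frac43\,a\,e^{Ct/2}$ on $[0,T]$, where $C=\max\{4p,16q^2\}$.
\end{lem}

\begin{proof}
We may assume that $C>0$ and $m:=\sup_{t\leq T}e^{-Ct/2}y(t)>0$. Inserting $y(s)\leq me^{Cs/2}$ in the integrals gives $y(t)\leq a+\frac m2(e^{Ct/2}-1)+\frac m4e^{Ct/2}$. Hence $m\leq(a-\frac m2)^++\frac34m$, which forces $m\leq\frac43a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the source terms.} By~\eqref{eq:proj} and~\eqref{eq:eff}, the error $D:=X^1-Z$ satisfies
\begin{equation}\label{eq:D}
D_t=I_t+N_t+\int_0^t\big(b(X^1_s)-b(Z_s)\big)\,ds,\qquad N_t:=\sqrt2\int_0^t\big(g(X_s)+\sigma(X^1_s)-\sigma(Z_s)\big)\,dB_s .
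\end{equation}
To ensure integrability, fix $\ell>0$, let $\tau:=T\wedge\inf\{t:|D_t|\geq\ell\}$ and write $D^\tau_t:=D_{t\wedge\tau}$. Let $Y$ be given by Proposition~\ref{prop:maj} with $K=\kappa/\aPI$. Then
\[
Q_t:=Y_{t\wedge\tau}+|N_{t\wedge\tau}|\geq|I_{t\wedge\tau}+N_{t\wedge\tau}|
\]
is a nonnegative submartingale. It\^o's isometry and Minkowski's inequality show that $\|N_{t\wedge\tau}\|$ is at most $\sqrt{2T}\,\|g\|_\mu+\sqrt2L_\sigma(\int_0^t\|D^\tau_s\|^2ds)^{1/2}$. With Lemma~\ref{lem:coeff}, we get
\begin{equation}\label{eq:Q}
\|Q_t\|\leq a+\sqrt2\,L_\sigma\Big(\int_0^t\|D^\tau_s\|^2\,ds\Big)^{1/2},\qquad a:=2\sqrt T\Big(\frac\kappa{\aPI}+\frac\lambda{\sqrt{\aPI}}\Big)+\vep .
\end{equation}
This step does not use the Lipschitz continuity of $b$.

\emph{Step 2: conclusion.} By~\eqref{eq:D}, we have $|D^\tau_t|\leq V_t:=Q_t+L_b\int_0^t|D^\tau_s|\,ds$, and $V$ is again a nonnegative submartingale. By~\eqref{eq:Q}, the bounded function $y(t):=\|V_t\|$ satisfies the hypothesis of Lemma~\ref{lem:gron} with $p=L_b$ and $q=\sqrt2L_\sigma$. Doob's inequality therefore gives
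\[
\Big\|\sup_{t\in[0,T]}|D^\tau_t|\Big\|\leq2\,\|V_T\|\leq\frac83\,a\,e^{CT/2},\qquad C=\max\{4L_b,32L_\sigma^2\}.
\]
Letting $\ell\to\infty$ and $\vep\to0$ proves the first inequality in~\eqref{eq:main}. The second follows from $(x+x')^2\leq\frac95x^2+\frac94x'^2$, since $\frac{256}9\cdot\frac95<54$ and $\frac{256}9\cdot\frac94=64$.
\end{proof}

\section{One-sided Lipschitz effective drift}\label{sec:osl}

In this section we weaken the assumption on $b$. As in~\cite{LLS19}, $Z$ denotes a continuous adapted solution of~\eqref{eq:eff}.

\subsection{Main result}

\begin{thm}\label{thm:osl}
Assume~\ref{A1}--\ref{A4}. Let $\sigma$ be Lipschitz with constant $L_\sigma$, and suppose that, for some $L_b\geq0$,
\begin{equation}\label{eq:osl}
(z-z')\big(b(z)-b(z')\big)\leq L_b\,|z-z'|^2\qquad\text{for all }z,z'\in\R .
\end{equation}
Then, for every $T>0$ and with $C'=\max\{4L_b,512L_\sigma^2\}$,
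\begin{equation}\label{eq:oslmain}
\E\Big[\sup_{t\in[0,T]}|X^1_t-Z_t|^2\Big]\leq\frac{1024}9\,Te^{C'T}\Big(\frac\kappa{\aPI}+\frac\lambda{\sqrt{\aPI}}\Big)^2 .
\end{equation}
\end{thm}

\begin{rem}[Identity diffusion matrix]
If $\Sigma=\Id_d$, then $S=\Id_{d-1}$ and $\lambda=L_\sigma=0$, so that~\eqref{eq:oslmain} implies
\[
\E\Big[\sup_{t\in[0,T]}|X^1_t-Z_t|\Big]\leq\frac{32}3\,\sqrt T\,e^{2L_bT}\,\frac\kappa{\aPI}.
\]
This is the conclusion of~\cite[Theorem 2.2]{LLS19}, obtained without the integrability condition on $b'$ imposed there. That theorem assumes the Poincar\'e inequality on $H^1(\mub_z)$, which implies~\ref{A3}. Indeed, it suffices to apply it to $n\arctan(\psi/n)$, to write the variance as a double integral and to use Fatou's lemma as $n\to\infty$. For general $\Sigma$, Theorem~\ref{thm:osl} settles the case left open in~\cite[Remark 3.9]{LLS19}.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:osl}}

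\begin{proof}
We keep the notation and the bound~\eqref{eq:Q} from Step 1 of the proof of Theorem~\ref{thm:main}. Let $t\leq\tau$ be such that $D_t\neq0$. Since $D$ is continuous and $D_0=0$, it has a last zero $s$ in $[0,t)$, and it keeps a constant sign $\theta\in\{-1,1\}$ on $(s,t]$. On this interval,~\eqref{eq:osl} gives $\theta\,(b(X^1_r)-b(Z_r))\leq L_b|D_r|$. By~\eqref{eq:D},
\[
|D_t|=\theta\,(D_t-D_s)\leq Q_t+Q_s+L_b\int_s^t|D_r|\,dr .
\]
Consequently, for every $t\in[0,T]$,
\[
\sup_{s\leq t}|D^\tau_s|\leq2\sup_{s\leq t}Q_s+L_b\int_0^t|D^\tau_r|\,dr .
\]
By Doob's inequality and~\eqref{eq:Q}, the bounded function $y(t):=\|\sup_{s\leq t}|D^\tau_s|\|$ satisfies the hypothesis of Lemma~\ref{lem:gron} with $4a$ in place of $a$, $p=L_b$ and $q=4\sqrt2L_\sigma$. Hence $y(T)\leq\frac{16}3a\,e^{C'T/2}$. Letting $\ell\to\infty$ and $\vep\to0$ gives~\eqref{eq:oslmain}.
\end{proof}

\end{document}
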